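\documentclass[10pt,conference,a4paper]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{stmaryrd}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\seq}[1]{\mathbf{#1}}
\newcommand{\Tc}{\mathrm{Tc}}
\newcommand{\Un}{\mathrm{Un}}
\newcommand{\zip}{\mathrm{zip}}
\newcommand{\zp}[1]{\llbracket #1\rrbracket}
\newcommand{\caus}[1]{\mathrm{St}(#1)}
\newcommand{\causz}[1]{\mathrm{St}_0(#1)}
\newcommand{\squD}{\mathcal{D}}
\newcommand{\seqD}{\mathcal{D}^*}
\newcommand{\teq}{\triangleq}

\title{Differentiable Causal Computations via Runs}
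\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Sprunger and Katsumata extend a Cartesian category $\CC$ to a category
$\caus\CC$ of stateful computations on sequences. Their main theorem says that
a Cartesian differential operator on $\CC$ induces one on $\caus\CC$, which
agrees with backpropagation through time. We give a short, self-contained
proof, for the same operator and under the same hypotheses.

The proof rests on one observation: differentiating the equations of a run of
a machine gives the equations of a run of its derivative. Well-definedness,
all seven axioms, and the agreement with backpropagation through time are read
off from this. No two state spaces are ever compared.
\end{abstract}

\section{Introduction}\label{sec:intro}

A recurrent neural network, like a Mealy machine or a synchronous circuit,
consists of a stateless map $f:S\times X\to S\times Y$ and a register with
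initial value $i$:
\begin{center}
\begin{tikzpicture}
  \node[draw,minimum size=9mm] at (0,0) {$f$};
  \node[draw,rounded corners] (r) at (-1.1,0.25) {$i$};
  \draw (r.east) -- (-0.45,0.25);
  \draw (0.45,0.25) -- (1,0.25) -- (1,0.8) -- (-1.7,0.8)
        -- (-1.7,0.25) -- (r.west);
  \draw (-2,-0.25) node[left]{$X$} -- (-0.45,-0.25);
  \draw (0.45,-0.25) -- (1.4,-0.25) node[right]{$Y$};
\end{tikzpicture}
\end{center}
The \emph{run} of this machine $F$ on inputs $x_0,\dots,x_n$ is the solution of
\[
  s_0=i,\qquad (s_{k+1},y_k)=f(s_k,x_k).
\]
To learn how the outputs respond to a small change in the inputs, one can
unroll $F$ into a stateless function of $x_0,\dots,x_n$ and differentiate that,
as in \emph{backpropagation through time} (BPTT)~\cite{werbos}. One can also
build a second machine $\seqD F$, whose register holds both the state of $F$
and the first-order change in that state.

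Sprunger and Katsumata~\cite{SK} define $\seqD$ over any Cartesian
differential category $\CC$. They prove that it makes the category $\caus\CC$
of machines, taken up to equality of behaviour, into a Cartesian differential
category, and that it agrees with BPTT.

The difficulty in their proof is that the two sides of an axiom are different
machines. If $F$ and $G$ have state spaces $S$ and $T$, then one side of the
chain rule for $G\circ F$ has state space $(S\times T)^2$ and the other has
$S^2\times S\times T^2$. They therefore prove eight identities between 2-cells
of a double category by string diagram calculations, and for six of the seven
axioms they supply a map between state spaces, called a \emph{shim}.
Additivity also calls on a dinaturality theorem and an argument about
idempotents. The two second-order axioms call for a twice-differentiated step
to be expanded in full. This suggests a question: \textbf{Can the axioms be
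proved without looking at the states of the two sides?}

They can. Differentiating the displayed recurrence yields the recurrence of
$\seqD F$, and a recurrence has only one solution. So on inputs of a fixed
length, $\seqD$ is the differential operator of $\CC$. Since machines are
compared on finite inputs only, each axiom for $\seqD$ is then an instance of
the same axiom in $\CC$.

\textbf{Outline.} Section~\ref{sec:st} constructs $\caus\CC$ and its products
from runs (proposition~\ref{prop:cart}). Section~\ref{sec:diff} differentiates
a run (lemma~\ref{lem:run}), and deduces the main theorem
(theorem~\ref{thm:main}) and the agreement with BPTT
(corollary~\ref{cor:unroll}). Section~\ref{sec:mealy} treats time-invariant
machines. No result of \cite{SK} is assumed. The appendix proves one standard
lemma and checks that our definitions are those of \cite{SK}, written with
variables.

\section*{Related Work}

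The category $\caus\CC$, the operator $\seqD$ and the theorems about them are
due to Sprunger and Katsumata~\cite{SK}.\footnote{Our comparisons are with the
arXiv version. We have not been able to consult the later journal version.}
The identity in lemma~\ref{lem:run} is equivalent to their unrolling theorem.
They obtain a form of it from a diagram calculation for vertical composites
and use it to show that $\seqD$ is well defined, but they verify the axioms
separately. Our contribution is to prove the identity directly and derive all
the axioms from it. This removes the eight 2-cell identities, the shims, and
the appeal to dinaturality. We know of no earlier proof of the full theorem
that avoids them.

The closest work in method is that of Sprunger and Jacobs~\cite{SJ}. For
causal functions on sequences of real vectors, they \emph{define} the
derivative through the Jacobians of finite truncations. They obtain chain,
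parallel and sum rules, among others, and a rule for differentiating
recurrences. The idea of transferring a rule along truncations is thus theirs,
and our verification of CD4 is an abstract form of their proof of the chain
rule. Their results concern Euclidean spaces, and for the Cartesian
differential structure they refer back to \cite{SK}.

Differentiating a state recurrence to propagate sensitivities forward is a
much older idea. It underlies the real-time recurrent learning algorithm of
Williams and Zipser~\cite{WZ}, and the proof of lemma~\ref{lem:run} is that
calculation carried out in an abstract category.

Causal computations are also described by their finite approximations in the
comonadic semantics of Uustalu and Vene~\cite{UV}, and beyond the Cartesian
case by Di Lavore, de Felice and Rom\'an~\cite{DFR} and by Comfort and
de Felice~\cite{CF}. We need no representation theorem of this kind.

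Cartesian differential categories were introduced by Blute, Cockett and
Seely~\cite{BCS}, who also gave a term logic for reasoning in them with
variables. We use the axioms listed in \cite{SK}, the last two of which come
from Cockett and Cruttwell~\cite{CC}. In the terminology of
Lemay~\cite{Lemay}, our argument shows that the truncations are a jointly
faithful family of strong Cartesian differential functors.

\section*{Preliminaries}

Throughout, $\CC$ is a Cartesian category, taken to be strict as in \cite{SK}.
We write $1$ for its terminal object and $!$, $\pi_k$, $\Delta$, $\sigma$ for
the terminal maps, projections, diagonals and symmetries.

Variables in an equation range over morphisms with an arbitrary common domain.
We write $(x,y)$ for tupling, $f(x)$ for $f\circ x$, and $f(x,y)$ for
$f\circ(x,y)$. A formula in variables defines a morphism, obtained by
substituting projections for the variables.

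Bold letters denote $\NN$-indexed sequences, and $[e_k]$ is the sequence whose
$k$th entry is $e_k$. For sequences of objects we put
$\seq X\times\seq Y\teq[\seq X_k\times\seq Y_k]$ and
$\seq X_{\le n}\teq\seq X_0\times\dots\times\seq X_n$.

\section{Running Machines in a Cartesian Category}\label{sec:st}

In this section we let machines act on finite words. The categorical structure
of $\caus\CC$ is then inherited from that action.

\subsection{Words and Runs}

A \emph{word} in $\seq X$ is a morphism $x:\Gamma\to\seq X_{\le n}$, for any
object $\Gamma$ and any $n\in\NN$. Its \emph{letters} are $x_k\teq\pi_k(x)$.
Words that appear together have the same $\Gamma$ and $n$. The \emph{zip} of a
word $x$ in $\seq X$ and a word $y$ in $\seq Y$ is the word $\zp{x,y}$ in
$\seq X\times\seq Y$ with letters $(x_k,y_k)$. Thus $\zp{x,y}=\zip(x,y)$ for
the isomorphism
\[
  \zip:\seq X_{\le n}\times\seq Y_{\le n}\to(\seq X\times\seq Y)_{\le n}
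\]
that permutes the factors, and every word in $\seq X\times\seq Y$ is a zip in
exactly one way.

The types and the step of a machine may change with time.

\begin{definition}\label{def:run}
A \emph{stateful morphism sequence}, or \emph{machine},
$F=(i,\seq f):\seq X\to\seq Y$ consists of objects $\seq S_k$ and morphisms
\[
  i:1\to\seq S_0,\qquad
  \seq f_k:\seq S_k\times\seq X_k\to\seq S_{k+1}\times\seq Y_k .
\]
Its \emph{run} on a word $x:\Gamma\to\seq X_{\le n}$ consists of the states
$s_k:\Gamma\to\seq S_k$ and the output word $y$ in $\seq Y$ satisfying
\begin{equation}\label{eq:run}
  s_0=i\circ{!},\qquad (s_{k+1},y_k)=\seq f_k(s_k,x_k)
\end{equation}
for $0\le k\le n$. These recursive equations have exactly one solution, and we
write $F(x)\teq y$.
\end{definition}

\begin{definition}
The \emph{$n$th truncation} $\Tc_nF:\seq X_{\le n}\to\seq Y_{\le n}$ is the
output of $F$ on the word $\id_{\seq X_{\le n}}$. The \emph{$n$th unrolling}
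is $\Un_nF\teq\pi_n\circ\Tc_nF$. Two machines $\seq X\to\seq Y$ are
\emph{extensionally equal} if they have the same truncations.
\end{definition}

We abbreviate $\Tc_nF$ to $\bar F$ when $n$ is understood. Precomposing the
run on the identity word with $x$ gives the run on $x$, so
\[
  F(x)=\bar F\circ x .
\]
In particular, two machines are extensionally equal exactly when they have the
same output on every word.

\subsection{The Category $\caus\CC$}

Machines are combined by keeping their states side by side.

\begin{definition}\label{def:ops}
Let $F=(i,\seq f):\seq X\to\seq Y$ and $G=(j,\seq g)$ be machines.
\begin{itemize}
\item If $G:\seq Y\to\seq Z$, the machine $G\circ F:\seq X\to\seq Z$ has
  initial state $(i,j)$ and steps $((s,t),x)\mapsto((s',t'),z)$, where
  $(s',y)=\seq f_k(s,x)$ and $(t',z)=\seq g_k(t,y)$.
\item If $G:\seq X\to\seq Z$, the machine
  $\langle F,G\rangle:\seq X\to\seq Y\times\seq Z$ has initial state $(i,j)$
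  and steps $((s,t),x)\mapsto((s',t'),(y,z))$, where $(s',y)=\seq f_k(s,x)$
  and $(t',z)=\seq g_k(t,x)$.
\end{itemize}
For $\seq h:\seq X\to\seq Y$ in $\CC^\NN$, the \emph{stateless} machine
$H\seq h$ has all state objects equal to $1$ and steps $\seq h_k$.
\end{definition}

\begin{lemma}\label{lem:action}
For every word $x$,
\begin{align*}
  (G\circ F)(x)&=G(F(x)),\\
  \langle F,G\rangle(x)&=\zp{F(x),G(x)},\\
  (H\seq h)(x)&=(\seq h_0\times\dots\times\seq h_n)(x).
\end{align*}
\end{lemma}

\begin{proof}
Let $s_k$ be the states of the run of $F$ on $x$. Let $t_k$ be those of the
run of $G$, on $F(x)$ in the first case and on $x$ in the second. In both
cases the states $(s_k,t_k)$ and the claimed output satisfy \eqref{eq:run} for
the combined machine. The third equation is \eqref{eq:run} with trivial states.
\end{proof}

\begin{proposition}\label{prop:cart}
Sequences of objects, and machines up to extensional equality, form a
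Cartesian category $\caus\CC$. The map $H:\CC^\NN\to\caus\CC$ is an
identity-on-objects functor preserving the chosen finite products.
\end{proposition}

\begin{proof}
By lemma~\ref{lem:action}, composition and pairing respect extensional
equality, composition is associative with identities $H[\id]$, and $H$ is a
functor. There is one word in $[1]$ for each $\Gamma$ and $n$, so $H[{!}]$ is
the only morphism from a given object to $[1]$. The machines $H[\pi_0]$ and
$H[\pi_1]$ send $\zp{y,z}$ to $y$ and $z$. Hence
$K:\seq X\to\seq Y\times\seq Z$ has projections $F$ and $G$ if and only if
$K(x)=\zp{F(x),G(x)}$ for all $x$, that is, $K=\langle F,G\rangle$ in
$\caus\CC$.
\end{proof}

\section{Lifting the Differential Operator}\label{sec:diff}

We first recall the structure to be lifted, starting with sums.

\begin{definition}[\cite{BCS,SK}]
A Cartesian category is \emph{left additive} if each object $X$ is equipped
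with a commutative monoid structure $(+_X,0_X)$, and the structure on
$X\times Y$ is the componentwise one.
\end{definition}

If $\CC$ is left additive, put $+_{\seq X}\teq H[+_{\seq X_k}]$ and
$0_{\seq X}\teq H[0_{\seq X_k}]$. The required equations hold in $\CC^\NN$ and
are preserved by $H$, so $\caus\CC$ is left additive. These operations act on
words letter by letter, as do the sum and zero of $\seq X_{\le n}$. Therefore
\begin{equation}\label{eq:sum}
  (F+G)(x)=F(x)+G(x),\qquad 0(x)=0 .
\end{equation}

In the next definition, $Df(v,x)$ is to be read as the derivative of $f$ at
the point $x$ in the direction $v$.

\begin{definition}[\cite{BCS,CC,SK}]\label{def:cdc}
A \emph{Cartesian differential category} is a left additive category with a
\emph{Cartesian differential operator} $D$, which sends each $f:X\to Y$ to a
morphism $Df:X\times X\to Y$ subject to:

\smallskip\noindent
\begin{tabular}{@{}l@{\ \ }l@{}}
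CD1. & $Dh(v,x)=h(v)$ for $h\in\{\id,\sigma,{!},\Delta,+,0\}$,\\
CD2. & $Df(0,x)=0$,\\
CD3. & $Df(u+v,x)=Df(u,x)+Df(v,x)$,\\
CD4. & $D(g\circ f)(v,x)=Dg(Df(v,x),f(x))$,\\
CD5. & $D(f\times g)((v,w),(x,y))=(Df(v,x),Dg(w,y))$,\\
CD6. & $DDf((v,0),(0,x))=Df(v,x)$,\\
CD7. & $DDf((u,v),(w,x))=DDf((u,w),(v,x))$.
\end{tabular}
\end{definition}

From now on $\CC$ is a Cartesian differential category. A morphism $h$ is
\emph{linear} if $Dh(v,x)=h(v)$. For such $h$, CD4 reads
\begin{equation}\label{eq:lin}
\begin{aligned}
  D(g\circ h)(v,x)&=Dg(h(v),h(x)),\\
  D(h\circ f)&=h\circ Df .
\end{aligned}
\end{equation}
The following facts are standard~\cite{BCS}; the appendix has the short proof.

\begin{lemma}\label{lem:basic}
The derivative of a tuple is the tuple of the derivatives. Projections are
linear, as are products, composites and tuples of linear morphisms. In
particular, $\zip$ is linear.
\end{lemma}

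The derivative of a machine stores a pair $(t,s)$, where $s$ is the original
state and $t$ is the change in that state.

\begin{definition}[\cite{SK}]\label{def:D}
For $f:S\times X\to S'\times Y$, define
$\squD f:(S\times S)\times(X\times X)\to(S'\times S')\times Y$ by
\begin{gather*}
  \squD f((t,s),(v,x))\teq((t',s'),w),\quad\text{where}\\
  (t',w)=Df((t,v),(s,x)),\qquad s'=\pi_0(f(s,x)).
\end{gather*}
For a machine $F=(i,\seq f):\seq X\to\seq Y$, define
\[
  \seqD F\teq\bigl((Di,i),[\squD\seq f_k]\bigr):
  \seq X\times\seq X\to\seq Y .
\]
\end{definition}

Here $Di$ has domain $1\times1=1$, and equals $0$ by CD2. So far $\seqD$ is an
operation on machines, not yet on their equivalence classes. The next lemma is
the only step in the proof of the main theorem that looks inside it.

\begin{lemma}[Run lemma]\label{lem:run}
For every machine $F:\seq X\to\seq Y$ and all words $v,x$ in $\seq X$,
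\begin{equation}\label{eq:first}
  \seqD F\zp{v,x}=D\bar F(v,x).
\end{equation}
Equivalently, $\Tc_n(\seqD F)\circ\zip=D(\Tc_nF)$ for all $n$.
\end{lemma}

\begin{proof}
The run of $F=(i,\seq f)$ on the identity word consists of morphisms $s_k$ and
$y_k$ with domain $\seq X_{\le n}$ such that $\bar F=(y_0,\dots,y_n)$ and
\[
  s_0=i\circ{!},\qquad (s_{k+1},y_k)=\seq f_k\circ(s_k,\pi_k).
\]
Put $t_k\teq Ds_k(v,x)$ and $w_k\teq Dy_k(v,x)$. Differentiating the two
equations at $(v,x)$, by CD4 and lemma~\ref{lem:basic}, gives
\[
  t_0=Di\circ{!},\quad
  (t_{k+1},w_k)=D\seq f_k((t_k,v_k),(s_k(x),x_k)).
\]
Evaluating them at $x$ gives
\[
  s_0(x)=i\circ{!},\quad s_{k+1}(x)=\pi_0(\seq f_k(s_k(x),x_k)).
\]
By definition~\ref{def:D}, the last two displays say that the states
$(t_k,s_k(x))$ and the outputs $w_k$ form the run of $\seqD F$ on $\zp{v,x}$.
Its output word is $(w_0,\dots,w_n)=D\bar F(v,x)$.
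\end{proof}

Second derivatives need no further work with states. Apply the lemma to the
machine $\seqD F$, then use \eqref{eq:lin} for $\zip$, then apply the lemma
to $F$:
\begin{equation}\label{eq:second}
\begin{aligned}
  \seqD\seqD F&\zp{\zp{u,v},\zp{w,x}}\\
   &=D(\Tc_n(\seqD F))(\zp{u,v},\zp{w,x})\\
   &=D(\Tc_n(\seqD F)\circ\zip)((u,v),(w,x))\\
   &=DD\bar F((u,v),(w,x)).
\end{aligned}
\end{equation}
We can now prove the main theorem of \cite{SK}.

\begin{theorem}\label{thm:main}
For every Cartesian differential category $\CC$, the operation $\seqD$
respects extensional equality and is a Cartesian differential operator on
$\caus\CC$.
\end{theorem}

\begin{proof}
Every word in $\seq X\times\seq X$ is a zip, so by \eqref{eq:first} the
outputs of $\seqD F$ depend only on the truncations of $F$. Thus $\seqD$ is
well defined on $\caus\CC$.

An axiom holds in $\caus\CC$ if its two sides agree on every word. By
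lemma~\ref{lem:action} and \eqref{eq:sum}, evaluation on a word turns
composition, pairing, sum and zero of machines into successive application,
zip, sum and zero of words. It therefore suffices to check each equation of
definition~\ref{def:cdc} with its variables ranging over words and its pairs
read as zips. In each case we pass to $\CC$ by \eqref{eq:first} or
\eqref{eq:second}, use the same axiom there, and pass back.

\smallskip\noindent\emph{CD1.}
Each of the six structural morphisms of $\caus\CC$ is $K=H\seq h$, where the
$\seq h_k$ are the corresponding morphisms of $\CC$. So
$\bar K=\seq h_0\times\dots\times\seq h_n$ is linear, and
\[
  \seqD K\zp{v,x}=D\bar K(v,x)=K(v).
\]

\noindent\emph{CD2.} $\seqD F\zp{0,x}=D\bar F(0,x)=0$.

\smallskip\noindent\emph{CD3.} We have
\begin{align*}
  \seqD F\zp{u+v,x}&=D\bar F(u,x)+D\bar F(v,x)\\
                   &=\seqD F\zp{u,x}+\seqD F\zp{v,x}.
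\end{align*}

\noindent\emph{CD4.}
Lemma~\ref{lem:action} gives $\Tc_n(G\circ F)=\bar G\circ\bar F$, so
\begin{align*}
  \seqD(G\circ F)\zp{v,x}&=D\bar G(D\bar F(v,x),\bar F(x))\\
                         &=\seqD G\zp{\seqD F\zp{v,x},F(x)}.
\end{align*}

\noindent\emph{CD5.}
Lemma~\ref{lem:action} gives $(F\times G)\zp{x,y}=\zp{F(x),G(y)}$, that is,
$\Tc_n(F\times G)\circ\zip=\zip\circ(\bar F\times\bar G)$. With
\eqref{eq:lin},
\begin{align*}
  \seqD(F\times G)&\zp{\zp{v,w},\zp{x,y}}\\
   &=D(\Tc_n(F\times G)\circ\zip)((v,w),(x,y))\\
   &=\zip\bigl(D(\bar F\times\bar G)((v,w),(x,y))\bigr)\\
   &=\zp{D\bar F(v,x),D\bar G(w,y)}\\
   &=\zp{\seqD F\zp{v,x},\seqD G\zp{w,y}}.
\end{align*}

\noindent\emph{CD6.} By \eqref{eq:second},
\begin{align*}
  \seqD\seqD F\zp{\zp{v,0},\zp{0,x}}&=DD\bar F((v,0),(0,x))\\
   &=D\bar F(v,x)=\seqD F\zp{v,x}.
\end{align*}

\noindent\emph{CD7.}
The last line of \eqref{eq:second} is symmetric in $v$ and $w$, hence so is
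the first.
\end{proof}

The agreement with BPTT is the last letter of the run lemma.

\begin{corollary}\label{cor:unroll}
For every morphism $F$ of $\caus\CC$ and every $n$,
\[
  \Un_n(\seqD F)=D(\Un_nF)\circ\zip^{-1}.
\]
\end{corollary}

\begin{proof}
By lemma~\ref{lem:run} and the linearity of $\pi_n$, we have
$\Un_n(\seqD F)\circ\zip=\pi_n\circ D\bar F=D(\pi_n\circ\bar F)$.
\end{proof}

\section{Differentiation of time-invariant machines}\label{sec:mealy}

The machines of section~\ref{sec:intro} perform the same step at every time.
Following \cite{SK}, let $\causz\CC$ consist of the constant sequences $[X]$
and the morphisms having a representative $(i,[f])$ with
$f:S\times X\to S\times Y$.

\begin{corollary}\label{cor:mealy}
$\causz\CC$ is a Cartesian differential category under $\seqD$.
\end{corollary}

\begin{proof}
The constructions in definitions~\ref{def:ops} and~\ref{def:D} send constant
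sequences to constant sequences. So $\causz\CC$ is a subcategory that contains
the structural morphisms and is closed under pairing and $\seqD$. The axioms
are equations, and hold in it by theorem~\ref{thm:main}.
\end{proof}

\begin{example}
Let $\CC$ be the category of Euclidean spaces and smooth maps, with $D$ the
directional derivative. The machine on $\RR$ with $i=1$ and $f(s,x)=(sx,sx)$
outputs the running product $x_0\cdots x_n$. Its derivative starts in state
$(0,1)$ and has the step
\[
  ((t,s),(v,x))\mapsto((tx+sv,\,sx),\,tx+sv).
\]
By corollary~\ref{cor:unroll}, the $n$th output of this two-register machine
is $\sum_{k\le n}v_k\prod_{j\le n,\,j\ne k}x_j$.
\end{example}

\section{Conclusion and future directions}

The differential structure of $\caus\CC$ comes from two facts: machines are
determined by their finite runs, and the derivative of a run is a run of the
derivative. The proof also shows which axioms depend on which. The run lemma
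uses only CD1, CD4 and CD5. Given these three, each of CD2, CD3, CD6 and CD7
passes from $\CC$ to $\caus\CC$ independently of the others.

Sprunger and Katsumata ask about partial maps and about the efficient
computation of gradients, and we have addressed neither question. For partial
maps one would have to track where a run is defined. For gradients,
information flows from later outputs to earlier inputs, so the run lemma would
need a counterpart that runs backward over a finite word.

\appendix

\subsection{Proof of lemma~\ref{lem:basic}}

Let $p=(f,g)=(f\times g)\circ\Delta$. By CD4, CD1 and CD5,
\[
  Dp(v,x)=D(f\times g)((v,v),(x,x))=(Df(v,x),Dg(v,x)).
\]
Longer tuples are iterated pairs. It follows that tuples of linear morphisms
are linear. Composites of linear morphisms are linear by CD4, and products of
them by CD5. In a strict Cartesian category a projection is a product of an
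identity with terminal maps, so it is linear by CD1. Finally, $\zip$ is built
from projections by composition and tupling.\hfill$\square$

\subsection{Agreement with the original definitions}

This subsection is not used in the proofs. It confirms that
theorem~\ref{thm:main} concerns the category and the operator of \cite{SK}.

A 2-cell in \cite{SK} is a morphism $S\times X\to S'\times Y$ with its four
boundary objects named. Horizontal composition $g*f$ is the step of $G\circ F$
in definition~\ref{def:ops}. Vertical composition $f;g$ hands the state
produced by $f$ to $g$ and keeps both outputs. The truncation
$U(i^v;\seq f_0;\dots;\seq f_n;{!}^v)$ of \cite{SK} therefore computes
\eqref{eq:run} and discards the last state, which is our $\Tc_n$. Projections,
sums and zeros are the stateless ones in both papers.

The derivative of a step is written in \cite{SK} as
\[
  (S\times\Delta_S)^v;\bigl(\squD_0f\boxtimes({!}_Y^h*f)\bigr)
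  *(X\times\Delta_X)^h ,
\]
where $\boxtimes$ is parallel composition and
$\squD_0f((t,s),(v,x))=Df((t,v),(s,x))$. This expression copies $s$ and $x$,
computes $(t',w)$ by $\squD_0f$, and computes $s'$ by $f$ with its output
discarded. That is definition~\ref{def:D}. Applied to $i$, regarded as a step
with trivial input and output, it gives the initial state $(Di,i)$.

Substituting projections for the variables in definition~\ref{def:cdc} gives
the axioms CD1--CD7 of \cite{SK}, in the same order. Their unzipping
isomorphism $z$ is our $\zip^{-1}$.

\end{document}
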